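\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Solar system tests of brane world models with a regular bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The perihelion precession, the deflection of light and the radar echo delay are bounded for all weak-field, static, spherically symmetric stars on a Randall--Sundrum brane whose bulk is regular and has no black holes. Maximum principles for the full five-dimensional Einstein equations give explicit pointwise bounds on the projected Weyl tensor outside the star. No equation of state is imposed on the Weyl stresses, and the bulk is not assumed to be close to anti-de Sitter space. For a bulk curvature radius below $0.1$~mm, the tidal parameter of a Dadhich--Maartens--Papadopoulos--Rezania (DMPR) exterior of the Sun must satisfy $0\le Q\le 5\times10^{-12}\,{\rm m}^2$. This is twelve orders of magnitude below the limit from ranging to Mercury. For an arbitrary exterior the post-Newtonian parameter $\gamma$ equals one, the anomalous precession of Mercury is below $3\times10^{-10}$ arcsec per century, and the fractional corrections to light bending and radar delay are below $2\times10^{-19}$.
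\end{abstract}

\section{Introduction}

In the second Randall--Sundrum model \cite{RS} the observed Universe is a three-brane of tension $\lambda$, which bounds a five-dimensional bulk with negative cosmological constant and curvature radius $\ell$ (see \cite{MK} for a review). The bulk acts on the brane through the projected Weyl tensor $E_{\mu\nu}$, which the four-dimensional equations do not determine \cite{SMS}. Birkhoff's theorem therefore fails, and the static exterior of a star contains a free function \cite{VW}. The simplest example is the DMPR solution \cite{DMPR},
\begin{equation}\label{dmpr}
-g_{tt}=g_{rr}^{-1}=1-\frac{2M}{r}+\frac{Q}{r^2},
\end{equation}
where $c=1$ and the mass $M$ is measured as a length. Other exteriors were found in \cite{GM,CFM}.

B\"ohmer, Harko and Lobo \cite{BHL} compared (\ref{dmpr}) with the classical tests. From the perihelion of Mercury they obtained $|Q|\lesssim 6\times10^{3}$ to $5\times10^{4}\,{\rm m}^2$. Further exteriors were examined one at a time in \cite{BDHL}. The tightest solar limit known to us follows from Iorio's analysis of Earth--Mercury ranging \cite{Iorio}. His bound $|\Psi|\lesssim6\times10^{17}\,{\rm m^4\,s^{-2}}$ on an extra potential $\Psi/r^2$ means $|Q|=2|\Psi|/c^2\lesssim13\,{\rm m}^2$.

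Much smaller effects have long been expected when the bulk is regular. Linear theory gives a relative correction $2\ell^2/3r^2$ to the Newtonian potential \cite{GT}, and general relativity is also recovered at second order \cite{GR,KT} and in numerical stellar models \cite{Wi}. Numerical extensions of (\ref{dmpr}) off the brane suggest bulk pathologies \cite{CRSS}. These calculations concern particular solutions. They leave open the possibility, noted in \cite{BHL}, that a bulk far from anti-de Sitter space produces different corrections. In the related holographic problem, Hickling, Lucietti and Wiseman \cite{HLW} showed that a smooth extremal horizon requires the boundary stress tensor to be $O(r^{-4})$, and argued that its near-horizon geometry is anti-de Sitter. Those asymptotic statements give no bound at a finite radius.

In this paper we obtain such a bound without perturbation theory. We prove that outside a weakly gravitating star with a regular bulk
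\[
|E^\mu{}_\nu|\le 1120\,\frac{\ell^2\ln(r/\ell)}{r^4},
\]
together with stronger bounds proportional to the compactness of the star. The assumptions are listed in Section~\ref{assume}, and the results are Eqs.~(\ref{R1})--(\ref{R4}) and (\ref{Q}). They apply to all exteriors at once. The gain over \cite{BHL,BDHL,Iorio} comes from the five-dimensional equations, the regularity assumption and the laboratory limit on $\ell$. No new astronomical data are used.

Our starting point is the maximum principle for the gradient of the lapse, which rests on a known identity of static gravity \cite{BGH} and has been used in holography \cite{HW,FHW}. We add maximum principles for two Hawking-type masses and a lower bound obtained from a gradient flow. A barrier argument of the standard type \cite{GiTr} then transfers this information to the brane.

Section~\ref{S2} contains the derivation of the bounds. They are applied to the three classical tests in Section~\ref{S3}, and their scope is discussed in Section~\ref{S4}.

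\section{Vacuum solutions on the brane with a regular bulk}\label{S2}

\subsection{Field equations and assumptions}\label{assume}

The bulk obeys $R_{IJ}=-4g_{IJ}/\ell^2$ and is $Z_2$ symmetric about a single brane of tension $\lambda=3/(4\pi G\ell^2)$, so that the four-dimensional cosmological constant vanishes. We consider one side of the brane. Its metric is smooth, static and spherically symmetric,
\begin{equation}
ds_5^2=-N^2dt^2+q+B^2d\Omega^2 ,
\end{equation}
where $q$ is a two-dimensional Riemannian metric and $B$ vanishes only on the axis of symmetry. We call the bulk \emph{regular} if
\begin{enumerate}
\item[(i)] the slice $\Sigma=\{t={\rm const}\}$ is connected and complete, its only boundary is the brane, and $N>0$ on it;
\item[(ii)] the curvature in the static frame is bounded, by any constant;
\item[(iii)] $N\to0$ uniformly as the distance from the brane tends to infinity.
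\end{enumerate}
Thus there are no bulk black holes or singularities, and the warp factor decays, at an unspecified rate. The Randall--Sundrum vacuum has these properties.

The induced metric is that of a star with a regular centre,
\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{1-2m(r)/r}+r^2d\Omega^2,\qquad 0\le r<\infty,\quad N(\infty)=1 .
\end{equation}
Its density $\rho$ and pressure $p$ are smooth and vanish for $r\ge r_*$, where $r_*\ge10^3\ell$. We assume that the field is weak, in the following sense. For some $\epsilon\le10^{-3}$, and with $g_*=\epsilon/r_*$,
\begin{equation}\label{W1}
\begin{gathered}
0\le\rho,\,p\le\lambda/3,\qquad 8\pi Gr^2\rho\le\epsilon,\qquad m\ge6\pi Gr^3(\rho+p)^2/\lambda,\\
1-\epsilon\le N\le1,\qquad 0\le N'\le g_*
\end{gathered}
\end{equation}
on the whole brane. Moreover, with $D=r\,d/dr$,
\begin{equation}\label{W2}
|D^j(2m/r)|,\ |D^j(rN')|\le\epsilon r_*/r\qquad(r\ge r_*,\ j=0,1,2).
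\end{equation}
The condition on $m$ is only slightly stronger than positivity of the enclosed mass. Conditions (\ref{W2}) allow deviations from the Schwarzschild field as large as the Newtonian field itself.

Outside the star the brane equations are \cite{SMS}
\begin{equation}
G^\mu{}_\nu=-E^\mu{}_\nu={\rm diag}(-\rho_W,P_r,P_t,P_t),\qquad\rho_W=P_r+2P_t .
\end{equation}
With $a=rN'/N$, they and the conservation of $E_{\mu\nu}$ give
\begin{gather}
m'=\tfrac12r^2\rho_W,\qquad\frac{N'}{N}=\frac{m+r^3P_r/2}{r(r-2m)},\label{brane}\\
(r^2N^2P_r)'=2rN^2(1-a)P_t,\qquad(r^3NP_r)'=r^2N(1-a)\rho_W .\label{cons}
\end{gather}
For the DMPR solution $\rho_W=P_t=-P_r=Q/r^4$.

We set $\ell=1$ until Section~\ref{result}, and write
\[
u=\ln N,\qquad v=\ln B,\qquad R=B/N,\qquad w=\ln R .
\]
If $n$ is the unit normal pointing out of the bulk, the junction conditions give
\begin{equation}\label{junction}
\partial_nu=1-(2\rho+3p)/\lambda,\qquad\partial_nv=1+\rho/\lambda .
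\end{equation}
Outside the star the extrinsic curvature equals the induced metric.

\subsection{Identities in the bulk}

Let $\nabla$, $\Delta$ and $K$ be the connection, Laplacian and Gauss curvature of $q$. On invariant functions the five-dimensional wave operator is $\Box=\Delta+\nabla(u+2v)\cdot\nabla$. It is a smooth elliptic operator on $\Sigma$, including the axis. The Einstein equations are
\begin{equation}\label{Ein}
\Box u=4,\qquad\Box v=4+\frac1{B^2},\qquad\frac{\nabla^2N}{N}+2\frac{\nabla^2B}{B}=(K+4)q ,
\end{equation}
where $\nabla^2$ is the Hessian. We introduce
\begin{equation}
\begin{gathered}
F=|\nabla B|^2-B^2-1,\qquad W=|\nabla N|^2-N^2,\qquad U=R^2W,\\
V=B^2(\nabla u\cdot\nabla v-1),\qquad X=B^2|\nabla w|^2=1+F-2V+U .
\end{gathered}
\end{equation}
In the Randall--Sundrum vacuum $F=W=V=0$ and $X=1$. On the brane outside the star, $F=-2m/r$ and $W=(1-2m/r)N'^2$. We also need the operators
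\[
\D_\sigma=\Delta+\nabla(u+\sigma w)\cdot\nabla .
\]
In particular $\D_0=\Box-2\nabla v\cdot\nabla$ and $\D_2=\Box-2\nabla u\cdot\nabla$. From (\ref{Ein}),
\begin{equation}\label{Dw}
\begin{gathered}
B^2\D_\sigma w=2V-2F-1+\sigma X=U-F+(\sigma-1)X,\\
\D_0v=2-\frac{1+2F}{B^2},\qquad\D_2v=2+\frac{1-2V}{B^2}.
\end{gathered}
\end{equation}

Put $T=\nabla^2N-Nq$ and $S=\nabla^2B-Bq$. Equations (\ref{Ein}) become
\[
\tr T=-\frac{2NV}{B^2},\qquad\tr S=-\frac{F+V}{B},\qquad\frac TN+\frac{2S}B=(K+1)q ,
\]
and the definitions give
\[
\nabla W=2T(\nabla N),\qquad\nabla F=2S(\nabla B),\qquad\nabla(NV/B)=T(\nabla B)+S(\nabla N).
\]
Combining these relations, we find
\begin{align*}
\nabla B\cdot\nabla\tr S&=\left(F/B^2-K-1\right)|\nabla B|^2-\tfrac12\nabla u\cdot\nabla F+V+V^2/B^2,\\
\nabla N\cdot\nabla\tr T&=-(K+1)|\nabla N|^2-\tfrac12\nabla(2v-u)\cdot\nabla W+2N^2V(B^2+V)/B^4 .
\end{align*}
Bochner's formula reads $\frac12\Delta F=|S|^2+B\tr S+(K+1)|\nabla B|^2+\nabla B\cdot\nabla\tr S$. It holds in the same form with $(W,N,T)$ in place of $(F,B,S)$. Hence
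\begin{align}
\D_0F&=2|S|^2+2(V^2+F+F^2)/B^2,\label{IF}\\
\D_2W&=2|T|^2+4V^2/(R^2B^2).\label{IW}
\end{align}
Equation (\ref{IW}) is the identity used in \cite{HW}.

A third identity holds for $Y=\frac12\ln X$ wherever $X>0$. Let $\omega=|\nabla w|$ and $\mu=\omega/X$, so that $\Box w=B^{-2}=\mu\omega$. In an orthonormal frame with $e_1=\nabla w/\omega$, the Hessian of $w$ has components
\[
w_{11}=\omega(Y_1-v_1),\quad w_{12}=\omega(Y_2-v_2),\quad w_{22}=\omega\tau,\quad\tau=\mu+\omega-2v_1-Y_1 .
\]
The five-dimensional Bochner formula is
\[
\tfrac12\Box\omega^2=|\nabla^2w|^2+\omega^2\left(u_1^2+2v_1^2-4-2\mu v_1\right).
\]
Since $Y=v+\ln\omega$, it gives $\Box Y=\tau^2-(Y_1-v_1)^2+u_1^2+2v_1^2-2\mu v_1+\mu\omega$. Substituting $u_1=v_1-\omega$ and expressing $v_1$ through $\tau$, we obtain
\begin{equation}\label{IY}
\Box Y=\tfrac32\tau^2-\tfrac32Y_1^2+(\omega+\mu)Y_1+\tfrac12(\omega^2-\mu^2).
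\end{equation}

\subsection{Upper bounds in the bulk}

In this subsection $C$ denotes constants that may depend on the solution. None of them enters the final bounds.

First, $|\nabla u|$ is bounded. It is bounded on the brane by (\ref{W1}) and (\ref{junction}). Along a unit speed geodesic of $\Sigma$, the function $y=-\dot N/N$ obeys $\dot y\ge y^2-C$, by (ii). Start the geodesic in the direction of $-\nabla N$, and suppose that initially $y$ exceeds both $\sqrt{2C}$ and the supremum of $|\nabla u|$ on the brane. Then $y$ increases, so the geodesic cannot meet the brane, and $y$ diverges after a finite length. This contradicts (i).

Together with (ii) and (iii), this gives
\begin{equation}\label{crude}
N,\ |\nabla u|\le C,\qquad|F|,\ |U|,\ |V|,\ |X-1|\le CB^2 .
\end{equation}
Hence $\chi=\ln(1+B^2)$ has bounded gradient and bounded $\Box\chi$. A set $\{N\ge N_0>0\}$ lies within a bounded distance of the brane, so $\chi\to\infty$ at infinity in such a set.

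We use the maximum principle in the following form. \emph{Let $f:\Sigma\to[-\infty,\infty)$ be invariant, continuous and bounded above, with $f\le0$ on the brane. Suppose that on each set $\{f\ge c\}$, $c>0$, the function $f$ is smooth, $N\ge N_0(c)>0$, and $\Box f\ge-C(c)|\nabla f|$. Then $f\le0$ everywhere.}

To see this, suppose that $f=3c>0$ at some point. Choose $k\ge(1+C^2/4)/4$, and $\eta>0$ such that $\eta N^k\le c$. For small $\eta'>0$, the function $f+\eta N^k-\eta'\chi$ attains its maximum over $\{f\ge c\}$ at an interior point. Its gradient vanishes there, and therefore
\[
0\ge\eta N^k\left(k^2|\nabla u|^2-Ck|\nabla u|+4k\right)-\eta'\left(\Box\chi+C|\nabla\chi|\right)\ge\eta N_0^k-O(\eta').
\]
This is false for small $\eta'$.

We apply this principle to $X$, $W$ and $F$. On the brane, (\ref{W1})--(\ref{W2}), (\ref{junction}) and $8\pi G=6/\lambda$ give
\begin{equation}\label{bv}
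\begin{gathered}
X=(1-2m/r)(1-a)^2+9r^2(\rho+p)^2/\lambda^2\le1,\qquad W\le N'^2\le g_*^2,\\
U\le a^2\le1,\qquad F=-2m/r+r^2(2\rho/\lambda+\rho^2/\lambda^2)\le7\epsilon/18 .
\end{gathered}
\end{equation}

\emph{The function $X$.} For $\kappa>0$ let $H=Y-\frac12\ln(1+\kappa R^2)$ and $\alpha=\kappa R^2/(1+\kappa R^2)$. By (\ref{IY}),
\[
\Box H\ge-\tfrac32H_1^2+(\omega+\mu-3\alpha\omega)H_1+\tfrac12\omega^2\left[(1+\kappa R^2)^{-2}-X^{-2}\right].
\]
Take $f=\ee^{3H/2}-1$, which is bounded by (\ref{crude}). On $\{f\ge c\}$ we have $1+CB^2\ge X\ge(1+c)(1+\kappa R^2)$, so both $N$ and $B$ are bounded away from zero. Thus $\mu\le\omega\le C$, the last bracket is positive, and $\Box f\ge-C|\nabla f|$. It follows that $f\le0$. Letting $\kappa\to0$ gives $X\le1$.

\emph{The function $W$.} Since $W\le CN^2$, Eq.~(\ref{IW}) shows that the principle applies to $W-g_*^2$. It also applies to $f=W-R^{-2}$, for which (\ref{Dw}) and (\ref{IW}) give
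\[
R^2B^2\D_2f\ge4V^2-2F+2(U-X).
\]
Where $f>0$ we have $U>1\ge X$, so the right side is positive if $F\le0$. If $F>0$, then $2V\ge F+1$, so $4V^2\ge2F$ and it is again positive.

\emph{The function $F$.} Let $\phi=\epsilon r_*/(R+\epsilon r_*)$, $\tilde\phi=\phi(1-\phi)$, $d=F-\phi$ and $f=d/R^2$. On the brane $f\le0$, because $\phi\ge\epsilon/2$ inside the star and $F\le0$ outside. From (\ref{Dw}) and $X\le1$,
\[
B^2\D_0\phi\le2\tilde\phi(1+F-V),\qquad B^2\D_0R^2\le R^2(2+4V-4F).
\]
Where $d>0$, Eq.~(\ref{IF}) therefore yields
\begin{align*}
R^2B^2\D_4f&\ge2V^2+2(\tilde\phi-2d)V+2\phi^2+2F(F-\tilde\phi)+4dF\\
&\ge-\tfrac12(\tilde\phi-2d)^2+2\phi^2+4d^2>0 .
\end{align*}
By (\ref{crude}), $f\le CN^2$, so $N$ is bounded away from zero on $\{f\ge c\}$. So is $B$, because $CB^2\ge\phi$ there. Hence $\D_4-\Box$ has bounded coefficients on this set, and $f\le0$.

We have shown that throughout the bulk
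\begin{equation}\label{upper}
X\le1,\qquad W\le g_*^2,\qquad U\le1,\qquad F\le\epsilon r_*/R .
\end{equation}

\subsection{A lower bound in the bulk}

Let $\Theta=\ln(NB^2)$ and $\theta=|\nabla\Theta|$. Equations (\ref{Ein}) determine the whole Hessian of $\Theta$:
\[
\nabla^2\Theta=\left(6+B^{-2}+\tfrac13\omega^2-\tfrac13\theta^2\right)q-\tfrac13\,d\Theta\otimes d\Theta-\tfrac23\,dw\otimes dw .
\]
Consider the flow of the smooth vector field $-\nabla(NB^2)$ on $\Sigma$. At the brane it points into the bulk, since $\partial_n\Theta=3-3p/\lambda>0$. Let a dot denote the derivative with respect to arc length along a flow line, and put $\xi=\theta-1/B$. Since $\omega\le1/B$ and $v=(\Theta+w)/3$,
\begin{equation}\label{flow}
\dot\theta\le-6+\tfrac23\left(\theta^2-B^{-2}\right),\qquad\dot v\le-\tfrac13\xi,\qquad\dot\xi\le-6+\tfrac23\xi^2+\xi/B .
\end{equation}

The first inequality shows that no flow line leaves the open set $\Omega_1=\{B>0,\ \theta<3\}$. By (\ref{crude}), $B\theta\to2$ uniformly as $B\to0$. For small $B_0$, the open set $\Omega_2=\{B<B_0\}$ is therefore disjoint from $\Omega_1$, and by the second inequality no flow line leaves it.

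Every flow line enters one of these sets. A line avoiding both would have $\theta\ge3$, $B\ge B_0$ and, by completeness, infinite length. If $\xi\le0$ at some point of it, the third inequality keeps $\xi\le0$. Then $\dot\theta\le-6$ from that point on, which is impossible. If $\xi>0$ all along it, the second inequality and $B\ge B_0$ show that $\xi$ is integrable, so $\xi$ takes arbitrarily small values. The third inequality then drives $\xi$ through zero, which is again a contradiction.

The points that flow into $\Omega_1$ and those that flow into $\Omega_2$ thus form two disjoint open sets covering $\Sigma$. The second contains the centre of the star. As $\Sigma$ is connected, $\Omega_1$ is empty, that is,
\begin{equation}\label{lower}
B^2(\theta^2-9)=6F+3U+6-2X\ge0 .
\end{equation}

\subsection{Normal derivatives at the brane}

Fix a point $x_0$ of the brane with radius $r_0\ge\frac32r_*$. Let $s=w-w(x_0)$ and
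\[
\mathcal K=\{|s|\le1/3,\ B\ge\ee\}.
\]
This set is compact, because $B$ and $1/N$ are bounded on it. It meets the brane only where $r\ge0.71r_0>r_*$. In $\mathcal K$, Eqs.~(\ref{upper}) and (\ref{lower}), with $2V=F+U+1-X$, give
\begin{equation}\label{box}
-\tfrac32\le F\le\epsilon,\qquad-2-2\epsilon\le U\le1,\qquad-1\le V\le1+\epsilon .
\end{equation}
Let $\sigma=0$ or $2$, and let $h=v\ee^{-2v}$. From (\ref{Dw}), (\ref{box}), $|\nabla v|^2=1+(1+F)/B^2$ and $v\ge1$ we obtain
\begin{equation}\label{Dh}
B^2|\D_\sigma s|\le4,\qquad B^2\D_\sigma h\le-2+1.01(6v-5)\ee^{-2v}\le-\tfrac74 .
\end{equation}

Suppose that a smooth function $f$ and a constant $A>0$ satisfy
\begin{enumerate}
\item[(a)] $f\le A$ in $\mathcal K$;
\item[(b)] $|D^jf|\le A$, $j=0,1,2$, on the part of the brane in $\mathcal K$;
\item[(c)] $B^2\D_\sigma f\ge-30A$ at the points of $\mathcal K$ where $f\ge-2A$.
\end{enumerate}
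We compare $f$ with
\[
\psi=f(x_0)+bs+22As^2+80A\,[h-h(x_0)],
\]
where $b$ is the $s$-derivative of $f-80Ah$ along the brane at $x_0$.

On the brane $d/ds=(1-a)^{-1}D$, with $|a|,|Da|\le2\epsilon$, and $|D^jh|\le3\times10^{-5}$. The first two $s$-derivatives of $f-80Ah$ are therefore at most $1.1A$ in modulus. Hence $|b|\le1.1A$, and Taylor's theorem gives $f\le\psi$ on the brane. Direct evaluation gives $\psi\ge-1.1A$ throughout $\mathcal K$, and $\psi\ge A$ where $|s|=1/3$ or $B=\ee$. Finally, $X\le1$ and (\ref{Dh}) give
\[
B^2\D_\sigma\psi\le\left[44+4\left(1.1+\tfrac{44}3\right)-140\right]A<-30A .
\]
By (c), $f-\psi$ has no positive interior maximum. Thus $f\le\psi$ in $\mathcal K$, with equality at $x_0$. There $\partial_ns=0$ and $\partial_nv=1$, so
\begin{equation}\label{normal}
\partial_nf(x_0)\ge\partial_n\psi(x_0)\ge-160A\,\frac{\ln r_0}{r_0^2}.
\end{equation}

Three choices of $f$ satisfy (a)--(c).

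First, take $f=F$, $\sigma=0$ and $A=\frac32\epsilon r_*/r_0$. Conditions (a) and (b) follow from (\ref{upper}) and (\ref{W2}), and (c) from $B^2\D_0F\ge2F$.

Second, take $f=W$, $\sigma=2$ and $A=17g_*^2$. Conditions (a) and (c) follow from (\ref{upper}) and (\ref{IW}). Condition (b) holds because (\ref{W2}) implies $|D^jN'|\le2^jg_*$.

Third, take $f=\ee^{-F}$, $\sigma=0$ and $A=9/2$. Conditions (a) and (b) follow from (\ref{box}) and (\ref{W2}). In two dimensions $|S|^2\le3|S(\nu)|^2+2(\tr S)^2$ for any unit vector $\nu$. With $\nu$ along $\nabla B$, Eq.~(\ref{IF}) gives
\[
\D_0F\le\frac{3|\nabla F|^2}{2|\nabla B|^2}+\frac{4(F+V)^2+2V^2+2F(1+F)}{B^2}\le|\nabla F|^2+\frac{30}{B^2},
\]
where we used (\ref{box}) and $|\nabla B|^2\ge\ee^2-\frac12$. This implies (c).

It remains to identify the normal derivatives. Outside the star the junction conditions make the mixed normal--tangential components of $S$ and $T$ vanish. Their normal components are Weyl curvatures, $S_{nn}/B=P_t$ and $T_{nn}/N=-\rho_W$. Therefore
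\begin{equation}\label{ident}
\partial_nF=2r^2P_t,\qquad\partial_nW=-2N^2\rho_W .
\end{equation}

\subsection{The exterior field}\label{result}

We insert (\ref{ident}) and the three choices of $f$ into (\ref{normal}), restore $\ell$, and write $L=\ln(r/\ell)$. For every $r\ge\frac32r_*$ the result is
\begin{equation}\label{R1}
-120\,\frac{\epsilon r_*\ell^2L}{r^5}\le P_t\le360\,\frac{\ell^2L}{r^4},\qquad\rho_W\le1400\,\frac{\epsilon^2\ell^2L}{r_*^2r^2}.
\end{equation}
By (\ref{W2}) and (\ref{brane}), $r^2P_r\to0$ at infinity. Integrating the first of Eqs.~(\ref{cons}) inwards gives $r^4N^2|P_r|\le360\ell^2(L+\frac12)$. Since $L>7$,
\begin{equation}\label{R2}
|P_r|\le400\,\frac{\ell^2L}{r^4},\qquad|\rho_W|\le1120\,\frac{\ell^2L}{r^4}.
\end{equation}
In particular, $m$ and $r^2N'/N$ tend to the same limit $M$. The ADM and Komar masses agree, so $\gamma=1$.

Close to the star these bounds can be strengthened. Put $r_1=1/(2g_*)$ and $\delta_0=g_*\ell^2\ln(r_1/\ell)$. For $\frac32r_*\le r\le r_1$, Eqs.~(\ref{R1}) and (\ref{R2}) give
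\[
\begin{gathered}
r^3P_t\ge-54\delta_0,\qquad r^3\rho_W\le700\delta_0,\\
\int_r^{r_1}\tilde r^2\max(\rho_W,0)\,d\tilde r\le700\delta_0,\qquad r_1^3|P_r(r_1)|\le800\delta_0 .
\end{gathered}
\]
The second of Eqs.~(\ref{cons}) then gives $r^3P_r\ge-1502\delta_0$. From $\rho_W=P_r+2P_t$ we find $r^3P_r\le808\delta_0$, $r^3\rho_W\ge-1610\delta_0$ and $r^3P_t\le1101\delta_0$. Using (\ref{cons}) once more, with $|\rho_W|=2\max(\rho_W,0)-\rho_W$,
\[
\int_r^{r_1}\tilde r^2N(1-a)|\rho_W|\,d\tilde r\le(1400+800+808)\,\delta_0 ,
\]
so $m$ varies by at most $1510\delta_0$ on $[r,r_1]$. For $r\ge r_1$, Eqs.~(\ref{R1}) and (\ref{R2}) give $r^3|E^\mu{}_\nu|\le2240\delta_0$, and $m$ varies there by at most $1210\delta_0$.

Altogether, for all $r\ge\frac32r_*$,
\begin{equation}\label{R3}
r^3|E^\mu{}_\nu|\le\delta,\qquad|m-M|\le\delta,\qquad\delta=3000\,\frac{\epsilon\ell^2}{r_*}\ln\frac{r_*}{2\epsilon\ell}.
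\end{equation}
Let $\Phi=\ln N-\frac12\ln(1-2M/r)$ be the deviation from the Schwarzschild potential. Equation (\ref{brane}) gives
\begin{equation}\label{R4}
|\Phi'|\le2\delta/r^2,\qquad|\Phi|\le2\delta/r,\qquad|m'|\le\delta/(2r).
\end{equation}
Equations (\ref{R1})--(\ref{R4}) are an approximate Birkhoff theorem on the brane. They hold for every solution satisfying (i)--(iii), (\ref{W1}) and (\ref{W2}), and no expansion was used to derive them.

The linear solution of \cite{GT} has $\rho_W=-4M\ell^2/r^5$ and $P_t=-3M\ell^2/r^5$ at large $r$, in agreement with these bounds. When $\epsilon r_*$ is comparable to $M$, the lower bound on $P_t$ matches this behaviour up to the constant and the logarithm.

\section{The classical tests of general relativity for brane world stars}\label{S3}

For the Sun, $M=1477$~m and $r_*=6.96\times10^8$~m. Consider a Newtonian solar model whose density decreases outwards from a central value of at most $160\,{\rm g/cm^3}$. Then $m\le M\min(1,r^3/r_c^3)$ with $r_c=0.206r_*$, so that
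\[
r_*N'\le5.1\times10^{-5},\qquad8\pi Gr^2\rho\le6m/r\le6.2\times10^{-5},\qquad1-N\le1.6\times10^{-5}.
\]
We therefore describe the Sun by (\ref{W1}) and (\ref{W2}) with $\epsilon=7\times10^{-5}$. A DMPR exterior meets these conditions for all $|Q|\le Mr_*\approx10^{12}\,{\rm m}^2$, which includes the whole range allowed by \cite{BHL,Iorio}.

For numerical values we adopt the usual laboratory limit $\ell\le0.1$~mm \cite{MK}. It is inferred from the linearized potential and is an external input here, while all formulae hold for general $\ell$. Equation (\ref{R3}) gives
\begin{equation}\label{num}
\delta\le1.2\times10^{-16}\,{\rm m},\qquad\delta/M\le8.2\times10^{-20}.
\end{equation}
Each observable below is compared with its Schwarzschild value for the same $M$. As usual, the difference is evaluated to first order in $\delta$ and to leading order in $M/r$.

\subsection{The precession of the perihelion}

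For the DMPR solution the anomalous precession is proportional to $Q$ \cite{BHL}, which we can bound directly. Setting $\rho_W=P_t=Q/r^4$ in (\ref{R1}) gives
\begin{equation}\label{Qloc}
-120\,\epsilon\,\frac{r_*}{r}\,\ell^2L\le Q\le1400\,\epsilon^2\frac{r^2}{r_*^2}\,\ell^2L .
\end{equation}
Taking $r\to\infty$ on the left and $r=\frac32r_*$ on the right, we obtain
\begin{equation}\label{Q}
0\le Q\le3150\,\epsilon^2\ell^2\ln\frac{3r_*}{2\ell}.
\end{equation}
A negative tidal parameter is thus excluded for every admissible $\ell$. For the Sun,
\begin{equation}
0\le Q\le5\times10^{-12}\,{\rm m}^2=5\times10^{-8}\,{\rm cm}^2 .
\end{equation}
This is at least fifteen orders of magnitude below the limits of \cite{BHL}, and twelve below that of \cite{Iorio}. Equation (\ref{Q}) improves on the latter for every $\ell$ up to $200$~m. If the DMPR form is assumed only near the orbit of Mercury, $r=5.8\times10^{10}$~m, then (\ref{Qloc}) still gives $|Q|\le2\times10^{-8}\,{\rm m}^2$.

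For a general exterior the perturbing acceleration is radial and equal to $-\Phi'$. By (\ref{R3}) and (\ref{R4}), the change in $g_{rr}$ contributes only at order $M\delta/r^3$. Gauss's equation for an orbit of eccentricity $e$ and true anomaly $\varphi$ gives the extra shift per revolution,
\begin{equation}\label{peri}
|\Delta\varpi|=\frac1{eM}\left|\int_0^{2\pi}r^2\Phi'\cos\varphi\,d\varphi\right|\le\frac{8\delta}{eM}.
\end{equation}
For Mercury, with $e=0.2056$ and $415$ revolutions per century, this is less than $3\times10^{-10}$ arcsec per century. The uncertainty of the precession measured by ranging to MESSENGER is $1.5\times10^{-3}$ arcsec per century \cite{Park}.

\subsection{Light deflection on the brane}

Consider a ray with impact parameter $b\ge\frac32r_*$, and write $r^2=b^2+x^2$ along it. By Fermat's principle its travel time differs from the Schwarzschild value by
\begin{equation}\label{Fermat}
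\Delta t=\int\left[-\Phi+(m-M)\frac{x^2}{r^3}\right]dx .
\end{equation}
The extra deflection $\Delta\varphi_{LD}$ is the integral of $-\partial/\partial b$ of the integrand over the whole line. Equations (\ref{R3}) and (\ref{R4}) give $|[(m-M)/r^3]'|\le7\delta/(2r^4)$, and hence
\begin{equation}
|\Delta\varphi_{LD}|\le\delta\int_{-\infty}^{\infty}\left(\frac{2b}{r^3}+\frac{7bx^2}{2r^5}\right)dx=\frac{19\delta}{3b}.
\end{equation}
Relative to the general relativistic deflection $4M/b$, this is at most $1.3\times10^{-19}$. Long-baseline interferometry reaches a relative accuracy of about $10^{-4}$ \cite{VLBI}.

\subsection{Radar echo delay}

The integrand of (\ref{Fermat}) is at most $3\delta/r$ in modulus. For a round trip between the Earth and a planet at radii $r_E$ and $r_P$, on opposite sides of the Sun, it follows that
\begin{equation}
|\Delta t_{RD}|\le6\delta\ln\frac{4r_Er_P}{b^2}.
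\end{equation}
Relative to the Shapiro delay $4M\ln(4r_Er_P/b^2)$, this is at most $3\delta/(2M)\le1.3\times10^{-19}$. The Cassini experiment had $b\ge1.6r_*$, within the range of our bounds, and a relative accuracy of about $10^{-5}$ \cite{Cassini}.

\section{Conclusion}\label{S4}

A regular bulk removes almost all the freedom that the four-dimensional equations leave in the exterior of a weakly gravitating brane star. Beyond $1.5$ solar radii, the mass function of the Sun is constant to better than one part in $10^{19}$, whatever the form of the Weyl stresses. The DMPR parameter is confined to $0\le Q\le5\times10^{-12}\,{\rm m}^2$. Exteriors with $\gamma\ne1$, such as those in the family of \cite{CFM} with a Schwarzschild $g_{tt}$, are excluded altogether.

These results also bear on the brane tension. The limits on $\lambda$ in \cite{BHL} rest on the matching condition of \cite{GM} for a uniform star with a sharp surface, which gives $Q<0$. By (\ref{Q}), no smooth star in our class has such an exterior. By (\ref{R3}) and (\ref{peri}), an anomaly in the precession of Mercury as large as the present uncertainty would require $\ell>0.2$~m. For a regular bulk, the classical tests therefore cannot compete with laboratory limits on $\lambda$.

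We have not proved the existence of stellar solutions, nor that $Q$ vanishes exactly, and the numerical constants are not optimal. The argument does not cover bulk black holes, bulk singularities, bulk matter or a second brane. In those cases the observational limits of \cite{BHL,BDHL,Iorio} remain the relevant ones. Conversely, a static spherically symmetric anomaly above our bounds would rule out the single-brane model with a regular vacuum bulk and sub-millimetre $\ell$, for every choice of the Weyl stresses.

\end{document}
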